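# Analytic Calculation and Resummation of 1-Jettiness in DIS at the Endpoint τ = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the analytic calculation of the 1-jettiness structure functions in deep inelastic scattering (DIS) beyond $\mathcal O(\alpha_s)$ at the endpoint $\tau=1$, where the current hemisphere of the Breit frame is nearly empty. At $\mathcal O(\alpha_s^2)$ the two dominant terms of the distribution are $1/(1-\tau)$ and $\ln^2(1-\tau)$. We give both coefficients in closed form for $F_1$ and $F_L$. We then resum the leading logarithms $\alpha_s^{n+1}\ln^n(1-\tau)$ to all orders. The exponent is computed with full color dependence through three loops, which fixes the leading singularity through $\mathcal O(\alpha_s^4)$. The delta function found at first order is replaced by a calculable peak.

## 1 Introduction

Event shapes measure the geometry of QCD radiation without a jet algorithm, and they can be predicted accurately enough to determine the strong coupling. In DIS a convenient example is the 1-jettiness $\tau\equiv\tau_1^b$ [1], which equals the thrust $\tau_Q$ of Ref. [2] and has been measured by H1 [3].

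Kang, Lee and Stewart computed its distribution analytically at $\mathcal O(\alpha_s)$ [4]. The most accurate resummed prediction now combines N³LL resummation at small $\tau$ with a numerical $\mathcal O(\alpha_s^2)$ calculation [5]. Related work includes matched predictions with grooming [6], other versions of 1-jettiness [7–9], and numerical $\mathcal O(\alpha_s^3)$ results for DIS event shapes [10]. The logarithms resummed in these papers arise at small values of the event shape.

The distribution has a second singular point. For Bjorken $x<1/2$ the current hemisphere can be empty [11], which produces a term $\alpha_s\,\delta(1-\tau)$ [4]. H1 has observed empty hemispheres in about 1% of its selected events [12]. Ref. [4] described the resulting discontinuity as infrared safe. However, soft gluons populate the hemisphere at higher orders [2,12], and Ref. [2] noted that a cut on its energy generates a tower of logarithms. Ref. [5] finds numerically that the delta function is smeared at $\mathcal O(\alpha_s^2)$. To our knowledge, the singular terms at this endpoint have been neither computed analytically nor resummed.

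In this paper we do both. Our main results are the $\mathcal O(\alpha_s^2)$ structure functions in Eq. (4.1) and the resummation in Eqs. (4.6) and (4.7). They show that the discontinuity is infrared divergent at second order, so that resummation at small $\tau$ alone does not give a prediction valid over the whole range.

We take as input the established factorization and evolution of non-global observables [13–17]. We also use the disk geometry of Refs. [18,19]. The two- and three-loop functions for a single dipole are due to Schwartz and Zhu [19], and we include a short derivation of them.

Sec. 2 defines the observable, and Sec. 3 sets up the phase space and the soft evolution. Sec. 4 contains the results, Sec. 5 discusses their size and matching, and Sec. 6 concludes. The calculations are given in Apps. A–D.

## 2 1-Jettiness near Its Endpoint

### 2.1 Kinematic Variables

A photon of momentum $q$, with $Q^2=-q^2$, scatters on a proton of momentum $P$, and $x=Q^2/(2P\cdot q)$. In the Breit frame $q=(0,0,0,Q)$ and the proton moves along $-z$. The current hemisphere $\mathcal H_J$ is $p_z>0$, and the beam hemisphere $\mathcal H_B$ is $p_z<0$. Quarks are massless.

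A bar on a variable denotes one minus that variable. The 1-jettiness satisfies [4]

$$
\bar\tau\equiv1-\tau=\frac2Q\sum_{k\in\mathcal H_J}p_{kz}
=\frac{2}{Q^2}\sum_k\max(0,-q\cdot p_k).\tag{2.1}
$$

We fix $x<1/2$ and take $\Lambda_{\rm QCD}/Q\ll\bar\tau\ll1$. We write $L=\ln(1/\bar\tau)$, and evaluate $\alpha_s$ and the parton distribution functions (PDFs) at $\mu=Q$ unless indicated.

### 2.2 Structure Functions

With $y_e$ the inelasticity, the cross section is

$$
\frac{d\sigma}{dx\,dQ^2d\tau}=\frac{4\pi\alpha^2}{Q^4}
\Big[(1+\bar y_e^2)\mathcal F_1+\frac{\bar y_e}{x}\mathcal F_L\Big].
$$

We use the decomposition of Ref. [4],

$$
\mathcal F_1=\sum_{i=q,\bar q,g}(\mathcal A_i+\mathcal B_i),\qquad
\mathcal F_L=4x\sum_{i=q,\bar q,g}\mathcal A_i.\tag{2.2}
$$

The symbol $\mathcal X_i$ stands for $\mathcal A_i$ or $\mathcal B_i$. Its integral over all events with 1-jettiness above $\tau$, including the endpoint, is $X_i^>(\tau)$. Couplings and PDFs are collected in

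$$
\mathcal N_q=\frac{\alpha_sC_F}{4\pi}\sum_fQ_f^2f_{q_f}(x/z),\qquad
\mathcal N_g=\frac{\alpha_sT_F}{2\pi}\sum_fQ_f^2f_g(x/z).\tag{2.3}
$$

Antiquark results follow by replacing the quark PDF.

## 3 Setup of the Computation

### 3.1 Phase Space

Label the incoming parton 0 and the outgoing partons 1 and 2. In $\gamma^*q\to qg$ the gluon is parton 2. Let $z$ be the partonic Bjorken variable, $p^\mp=E\pm p_z$, and $v=p_2^-/Q$. Then

$$
\frac{2p_{1z}}Q=1-\frac vz,\qquad \frac{2p_{2z}}Q=1-\frac{\bar v}z.\tag{3.1}
$$

Thus $\mathcal H_J$ is empty when $z<v<\bar z$. The squared amplitudes of Ref. [4] give the coefficient of $\delta(1-\tau)$ in $\mathcal X_i$ as $\int_x^{1/2}\frac{dz}z\mathcal N_i\int_z^{\bar z}dv\,h_i^X$, with

$$
h_q^A=2z\bar v,\qquad h_q^B=\frac{1+z^2}{\bar zv}+\frac{v-2z}{\bar z},\qquad
h_g^A=2z\bar z,\qquad h_g^B=\frac{P_{qg}}{2v\bar v}-1,\tag{3.2}
$$

and $P_{qg}=z^2+\bar z^2$. These weights are positive and bounded in the integration region.

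We represent a direction by $w=\sqrt{p^-/p^+}\,e^{i\phi}$, so that $\mathcal H_B$ is the unit disk and $w_0=0$. For two directions in $\mathcal H_B$ define

$$
y_{ab}=\frac{Q^2\,p_a\cdot p_b}{Q^2\,p_a\cdot p_b+2(q\cdot p_a)(q\cdot p_b)}
=\left|\frac{w_a-w_b}{1-w_aw_b^*}\right|^2.\tag{3.3}
$$

Eq. (2.1) involves no reference vector other than $q$. By Lorentz invariance and rescaling invariance, a matrix element of Wilson lines with this measurement depends on their directions only through the $y_{ab}$. The isometries of the disk were identified in Refs. [18,19] as a symmetry of the leading-logarithmic evolution. Here they form the little group of $q$, and are a symmetry of the observable itself.

The outgoing partons have opposite azimuths, so we take $w_1=\sqrt{y_{01}}$ and $w_2=-\sqrt{y_{02}}$. The invariants are

$$
y_{01}=\frac{z\bar v}{\bar zv},\qquad y_{02}=\frac{zv}{\bar z\bar v},\qquad
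y_{12}=\frac{z\bar z}{v\bar v}.\tag{3.4}
$$

### 3.2 Soft Evolution

Regard $w$ as a two-vector, and set $j_a=(w-w_a)/|w-w_a|^2$ and $j_{ab}=j_a-j_b$. The soft current is $J=\sum_aj_a\mathbf T_a$. The probability to emit a soft gluon is

$$
\frac{\alpha_s}{\pi}\frac{dE}E\frac{d^2w}{\pi}\,J^\dagger J,\qquad
J^\dagger J=\sum_{a<b}C_{ab}\,j_{ab}^2,\qquad C_{ab}=-\mathbf T_a\cdot\mathbf T_b.\tag{3.5}
$$

For $n$ partons in $\mathcal H_B$, the angular integral over $\mathcal H_J$ is (App. A)

$$
V_n=\int_{|w|>1}\frac{d^2w}\pi J^\dagger J=\sum_{a<b}C_{ab}\,\ell(y_{ab}),\qquad
\ell(y)=-\ln(1-y).\tag{3.6}
$$

A cross section with a veto in a fixed angular region factorizes at leading power into a sum over $n$ of hard functions times soft functions of $n$ Wilson lines [16,17]. Its leading logarithms (LL) follow from the one-loop anomalous dimension, or equivalently from strong energy ordering [13–15]. In our notation this published result states that the survival factors $S_n$, which are color matrices, obey

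$$
\partial_tS_n=-\tfrac12\{V_n,S_n\}
+\int_{|w|<1}\frac{d^2w}\pi\Big(J^\dagger S_{n+1}J-\tfrac12\{J^\dagger J,S_n\}\Big),
\qquad S_n(0)=1.\tag{3.7}
$$

For a veto at the scale $\bar\tau Q$, the evolution variable is

$$
t=\int_{\bar\tau Q}^Q\frac{d\mu}\mu\frac{\alpha_s(\mu)}\pi
=-\frac2{\beta_0}\ln\Big(1-\frac{\alpha_s\beta_0}{2\pi}L\Big),\qquad
\beta_0=\tfrac{11}3C_A-\tfrac43T_Fn_f.\tag{3.8}
$$

With incoming partons the anomalous dimension can also contain a Glauber phase, which generates super-leading logarithms [17]. In DIS this phase is proportional to

$$
\sum_{0<a<b}\mathbf T_a\cdot\mathbf T_b=\tfrac12\Big(C_0-\sum_{a>0}C_a\Big),\qquad C_a=\mathbf T_a^2.
$$

It is a multiple of the identity and cancels against the conjugate amplitude. Radiation collinear to the beam is unconstrained and is absorbed in the PDFs at $\mu=Q$.

### 3.3 The Hemisphere Boundary

Our observable differs from a standard energy veto in two ways. A gluon contributes $2E\cos\theta/Q$ to $\bar\tau$, with a weight that vanishes on the boundary. Also, the hard partons are integrated up to that boundary. We check that neither changes the leading logarithms.

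The weight replaces $L$ by $L+\ln\cos\theta$ in the energy integrals. The extra terms are subleading provided the angular integrals converge with powers of $\ln\cos\theta$ inserted.

The only angular singularities are collinear. A collinear cluster of size $\vartheta$ has the scale-invariant measure $d\vartheta/\vartheta$. If it lies within one hemisphere, its singularity cancels between real and virtual terms by coherence. If it straddles the boundary, its center is confined to a strip of width $\vartheta$. This supplies a factor $\vartheta$, and the integral converges with any power of $\ln\vartheta$.

The same counting holds when the cluster contains parton 1 or 2, because the weights in Eq. (3.2) are bounded. Parton 0 is far from the boundary. Hence Eq. (3.7) applies, and its solution can be integrated over $z<v<\bar z$ order by order. App. D treats the boundary region explicitly at $\mathcal O(\alpha_s^2)$.

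## 4 Analytic Results for the Endpoint Structure Functions

### 4.1 Second Order

For $0<\bar\tau\ll1$, the $\mathcal O(\alpha_s^2)$ terms of the differential structure functions are

$$
\boxed{\;\mathcal X_i\Big|_{\alpha_s^2}=\frac{\alpha_s}\pi\int_x^{1/2}\frac{dz}z\,\mathcal N_i
\left[\frac{c_i^X(z)}{1-\tau}-e_i^X(z)\ln^2(1-\tau)\right]+\mathcal O(\alpha_s^2L).\;}\tag{4.1}
$$

The first term follows from Eq. (3.5), since $\int\frac{dE}E\,\delta(\bar\tau-2E\cos\theta/Q)=1/\bar\tau$ for every direction in $\mathcal H_J$. Therefore $c_i^X=\int_z^{\bar z}dv\,h_i^XV$, where $V\equiv V_3$.

For three partons $C_{01}=(C_0+C_1-C_2)/2$, and similarly for the other pairs. Eqs. (3.4) and (3.6) then give

$$
V=C_0\ln\bar z+C_1\ln\frac v{v-z}+C_2\ln\frac{\bar v}{\bar v-z}.\tag{4.2}
$$

Here $(C_0,C_1,C_2)=(C_F,C_F,C_A)$ for an incoming quark and $(C_A,C_F,C_F)$ for an incoming gluon.

Set $s=1-2z$ and $\rho=z/\bar z$. The first-order coefficients $d_i^X=\int_z^{\bar z}dv\,h_i^X$ are

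$$
d_q^A=zs,\quad d_q^B=\frac{s(1-4z)}{2\bar z}-\frac{1+z^2}{\bar z}\ln\rho,\quad
d_g^A=2z\bar zs,\quad d_g^B=-P_{qg}\ln\rho-s,
$$

in agreement with Ref. [4]. The second-order coefficients are (App. C)

$$
\begin{aligned}
c_q^A&=C_F\big[d_q^A\ln\bar z+2z(I_0-I_1)\big]+2C_AzI_1,\\
c_q^B&=C_F\Big[d_q^B\ln\bar z+\frac{(1+z^2)I_2+I_1-2zI_0}{\bar z}\Big]
+C_A\frac{(1+z^2)I_3+sI_0-I_1}{\bar z},\\
c_g^A&=C_Ad_g^A\ln\bar z+4C_Fz\bar zI_0,\\
c_g^B&=C_Ad_g^B\ln\bar z+C_F\big[P_{qg}(I_2+I_3)-2I_0\big],
\end{aligned}\tag{4.3}
$$

where

$$
\begin{aligned}
I_0&=\bar z\ln\bar z-z\ln z-s\ln s,&
I_1&=\tfrac12\big(\bar z^2\ln\bar z-z^2\ln z-s\ln s+zs\big),\\
I_2&=\zeta_2-\mathrm{Li}_2(\rho),&
I_3&=2\ln\bar z\ln\rho+\mathrm{Li}_2(\rho)-\mathrm{Li}_2(\rho^2).
\end{aligned}\tag{4.4}
$$

The double logarithm in Eq. (4.1) is related to the Sudakov shoulder [20] generated by the step in the first-order distribution at $\tau=1$. Here it also receives contributions from next-to-eikonal gluons and soft quarks. App. D gives

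$$
\begin{aligned}
e_q^A&=\tfrac32C_Fz^2\bar z+(2C_A-n_fT_F)z^3,& e_g^A&=3C_Fz^2\bar z,\\
e_q^B&=\frac{3C_F}{4\bar z}+(2C_A-n_fT_F)\frac{zP_{qg}}{\bar z^2},&
e_g^B&=\frac{3C_Fs^2}{4\bar z}.
\end{aligned}\tag{4.5}
$$

Since $V$ is the integral of a squared current, every $c_i^X$ is positive. For positive PDFs, the $\mathcal O(\alpha_s^2)$ cross section above $\tau$ therefore tends to $-\infty$ as $\tau\to1$. A bin of finite width is infrared safe, but the discontinuity itself is not.

### 4.2 All Orders

Combining Eqs. (3.2) and (3.7), all terms $\alpha_s^{n+1}L^n$ are summed by

$$
\boxed{\;X_i^>(\tau)\Big|_{\rm LL}=\int_x^{1/2}\frac{dz}z\,\mathcal N_i
\int_z^{\bar z}dv\,h_i^X(z,v)\,S_3(z,v;t).\;}\tag{4.6}
$$

The color space of three partons $q\bar qg$ is one-dimensional, so $S_3$ is a number. For $SU(N_c)$ we find in App. B

$$
\boxed{\;\begin{aligned}
\ln S_3&=-tV-\frac{t^2}2U+\frac{t^3}6W+\mathcal O(t^4),\\
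U&=C_A\sum_{a<b}C_{ab}\,\kappa(y_{ab}),\qquad
W=C_A^2\sum_{a<b}C_{ab}\,\chi(y_{ab})+\frac{N_c}2\,\mathcal T.
\end{aligned}\;}\tag{4.7}
$$

The arguments are the rational functions in Eq. (3.4), and the dipole functions are

$$
\begin{aligned}
\kappa(y)&=\zeta_2-\mathrm{Li}_2(\bar y),\\
\chi(y)&=2\zeta_3-2\mathrm{Li}_3(\bar y)-\mathrm{Li}_3(y)+\ln y\,\mathrm{Li}_2(y)+\tfrac12\ln^2y\ln\bar y.
\end{aligned}\tag{4.8}
$$

The last term of $W$ correlates all three partons and is the same in both channels:

$$
\mathcal T=\int_{|w|<1}\frac{d^2w}{2\pi|w|^2}
\left|\frac{w_1\ln|\bar z(1-w_2w)|^2}{w-w_1}-\frac{w_2\ln|\bar z(1-w_1w)|^2}{w-w_2}\right|^2.\tag{4.9}
$$

Its integrand is bounded. The two fractions cancel at $w=0$, and each logarithm vanishes at the corresponding pole because $1-w_1w_2=1/\bar z$. That a non-dipole color structure enters at this order for three hard partons is known from Refs. [21].

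Expanding in $\lambda=\alpha_sL/\pi$ gives

$$
\begin{aligned}
S_3={}&1-\lambda V+\frac{\lambda^2}2\Big(V^2-U-\frac{\beta_0}2V\Big)\\
&+\lambda^3\Big[\frac{W+3VU-V^3}6+\frac{\beta_0}4(V^2-U)-\frac{\beta_0^2}{12}V\Big]+\dots
\end{aligned}\tag{4.10}
$$

In Eq. (4.6), the last two terms are the leading singularities at $\mathcal O(\alpha_s^3)$ and $\mathcal O(\alpha_s^4)$.

At large $N_c$, Eq. (3.7) reduces to the Banfi–Marchesini–Smye equation [14]. By the disk symmetry its solution $G(y;t)$ depends on one kinematic variable. With $G(y;0)=1$,

$$
\frac{\partial_tG(y)}{N_c}=-\frac{\ell(y)}2G(y)
+\int_{|w|<1}\frac{d^2w}{2\pi}\frac{y}{|w|^2|w-\sqrt y|^2}
\left[G(|w|^2)\,G\Big(\Big|\frac{w-\sqrt y}{1-\sqrt y\,w}\Big|^2\Big)-G(y)\right].\tag{4.11}
$$

Its expansion is $\ln G=-N_ct\,\ell/2-(N_ct)^2\kappa/4+(N_ct)^3\chi/12+\dots$ Consequently

$$
S_3\simeq e^{N_ct^3\mathcal T/12}\prod_{a<b}G(y_{ab};t)^{2C_{ab}/N_c}\tag{4.12}
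$$

is exact in $N_c$ through $t^3$, and exact to all orders as $N_c\to\infty$ at fixed $N_ct$. One function $G$ serves for both structure functions, both channels, and all $x<1/2$ and $Q$.

Finally, App. A gives the complete one-loop $\overline{\rm MS}$ soft function for any multiplicity:

$$
\mathcal S_n(\bar\tau,\mu)=1+\frac{\alpha_s}\pi\sum_{a<b}C_{ab}
\Big[\ell(y_{ab})\ln\frac{\bar\tau Q}\mu+\frac12\mathrm{Li}_2(y_{ab})\Big].\tag{4.13}
$$

At the next logarithmic order, this is the only ingredient that depends on how momenta in $\mathcal H_J$ are weighted.

## 5 Size of the Corrections and Matching

Keeping only the first term of Eq. (4.7) at fixed coupling shows the effect of resummation. Each Born configuration undergoes the replacement

$$
\delta(1-\tau)\to\gamma\,(1-\tau)^{\gamma-1},\qquad\gamma=\frac{\alpha_s}\pi V(z,v)>0.
$$

The running coupling and the non-global terms $U,W,\dots$ modify this integrable power.

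At fixed $z$, the first logarithmic correction multiplies the endpoint rate by $1-\lambda\,c_i^X/d_i^X$. For the longitudinal structure function at $z=1/3$, Eq. (4.3) gives

$$
\frac{c_g^A}{d_g^A}=4C_F\ln2-C_A\ln\tfrac32\approx2.48,\qquad
\frac{c_q^A}{d_q^A}=C_F\Big(\frac{8\ln2-1}3-\ln\tfrac32\Big)+C_A\frac{4\ln2+1}3\approx5.25.
$$

For $\alpha_s=0.12$ and $\tau>0.95$, this term alone removes about 28% and 60% of the respective first-order rates. At $Q=80$ GeV the soft scale $\bar\tau Q=4$ GeV is still perturbative.

To improve a prediction such as those of Refs. [4,5], one adds to its cross section above $\tau$ the difference between Eq. (4.6) and its expansion through the fixed order already included. The difference vanishes at $\tau=0$, where $t=0$, and its derivative is bounded there. The total cross section, the fixed-order accuracy and the singular terms at small $\tau$ are therefore preserved.

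## 6 Conclusions

We have obtained in closed form the two dominant terms of the $\mathcal O(\alpha_s^2)$ 1-jettiness structure functions at $\tau\to1$. We have also resummed the leading endpoint logarithms, with explicit full-color coefficients through $\mathcal O(\alpha_s^4)$. Together with existing work at small $\tau$, this gives resummed predictions at both ends of the distribution for $x<1/2$.

The results concern the endpoint and are not a complete analytic $\mathcal O(\alpha_s^2)$ distribution. In particular, we have not computed the $\delta(1-\tau)$ coefficient or the integrable single logarithm at that order. We have made no comparison with numerical programs, for which Eqs. (4.1) and (4.10) provide tests. The rate for a hemisphere containing no hadrons at all [12] involves scales of order $\Lambda_{\rm QCD}$ and needs nonperturbative input.

## A Dipole Integrals

By the disk symmetry we may set $w_a=0$ and $w_b=\sqrt y$. Define $d\mu=j_{ab}^2\,d^2w/(2\pi)$, $u=|w|^2$ and $m=\min(u,y)$. The azimuthal integral gives

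$$
d\mu\to\frac{y\,du}{2u|u-y|}.\tag{A.1}
$$

Twice the integral over $u>1$ is $\ell(y)$, which proves Eq. (3.6). The normalized azimuthal weight is a Poisson kernel. For $u<1$, the average of a function harmonic in the disk is thus its value at $w=m/\sqrt y$.

### A.1 One-Loop Soft Function

In $4-2\epsilon$ dimensions, the virtual graph and the emission into $\mathcal H_B$ are scaleless. In $\mathcal H_J$ put $\sigma=1/u$, so that $2k_z=k_T\bar\sigma/\sqrt\sigma$.

The azimuthal measure contains $|2\sin\phi|^{-2\epsilon}$. Its Poisson average is $1-2\epsilon\ln(1-\sigma y)+\mathcal O(\epsilon^2)$. Integrating $dk_T\,k_T^{-1-2\epsilon}$ up to $2k_z=\bar\tau Q$ gives, for each dipole,

$$
-\frac{\alpha_sC_{ab}}{2\pi\epsilon}\Big(\frac\mu{\bar\tau Q}\Big)^{2\epsilon}
\int_0^1\frac{y\,d\sigma}{1-\sigma y}\Big[1+2\epsilon\ln\frac{\bar\sigma}{1-\sigma y}-\epsilon\ln\sigma\Big]+\mathcal O(\epsilon).
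$$

The map $\sigma\to\bar\sigma/(1-\sigma y)$ preserves the measure, so both logarithms integrate to $-\mathrm{Li}_2(y)$. The integral is $\ell-\epsilon\,\mathrm{Li}_2(y)$. Subtracting the pole gives Eq. (4.13).

### A.2 Two Loops

Let $k$ be a gluon at $w$, and write $f_{ab}=f(y_{ab})$. Define

$$
(Kf)_{ab}=\int_{|w|<1}d\mu\,(f_{ak}+f_{kb}-f_{ab}),\qquad
\Delta_{ab}=\ell_{ak}+\ell_{kb}-\ell_{ab}.
$$

The functions needed in App. B are

$$
\kappa=K\ell,\qquad M=\int_{|w|<1}d\mu\,\Delta^2,\qquad\chi=\tfrac12M-K\kappa.\tag{A.2}
$$

Here $\Delta=\ln|1-\sqrt y\,w|^2-2\ln\bar u$. Its azimuthal mean is $2\ln(\bar m/\bar u)$, which vanishes for $u<y$. Substituting $\sigma=\bar u/\bar y$ gives

$$
\kappa=-\int_0^1d\sigma\,\ln\sigma\Big[\frac1{1-\sigma}-\frac{\bar y}{1-\bar y\sigma}\Big]
=\zeta_2-\mathrm{Li}_2(\bar y)=\mathrm{Li}_2(y)+\ln y\ln\bar y.\tag{A.3}
$$

### A.3 Three Loops

The squared mean of $\Delta$ contributes $4[\zeta_3-\mathrm{Li}_3(\bar y)]$ to $M$, by the same substitution.

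Write the azimuthal variance of $\Delta$ as $2\nu(u,y)$, which is symmetric in its arguments. For $u<y$ set $b=\sqrt{u/y}$ and $e^{i\phi}=(\omega+b)/(1+b\omega)$. Then $\omega$ is uniform on the unit circle and

$$
1-\sqrt y\,w=\bar u\,\frac{1+(b\bar y/\bar u)\,\omega}{1+b\omega}.
$$

Expanding the logarithm in $\omega$ gives

$$
\nu=\mathrm{Li}_2\Big(\frac uy\Big)-2\mathrm{Li}_2\Big(\frac{u\bar y}{y\bar u}\Big)+\mathrm{Li}_2\Big(\frac{u\bar y^2}{y\bar u^2}\Big).
$$

It follows that $\nu(1,y)=\mathrm{Li}_2(y)$ and, for either ordering of $u$ and $y$,

$$
(u\partial_u+y\partial_y)\nu=\frac{2|u-y|}{\bar u\bar y}\ln\frac{1-uy}{\bar m}.
$$

Let $D=\bar y\,d/dy$. Rescaling $u$ by $y$ before differentiating, we find

$$
D\int_0^1\frac{y\,\nu\,du}{u|u-y|}
=2\int_0^1\frac{du}{u\bar u}\ln\frac{1-uy}{\bar m}-\mathrm{Li}_2(y).
$$

The integral on the right vanishes at $y=0$ and has derivative $-\ln y/\bar y$, so it equals $\kappa$. Hence

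$$
DM=4\mathrm{Li}_2(\bar y)+\kappa+\ln y\ln\bar y.\tag{A.4}
$$

To evaluate $K\kappa$, remove the small disks $y_{ak}<\varepsilon$ and $y_{bk}<\varepsilon$. The isometry exchanging $a$ and $b$ lets us replace $f_{kb}$ by $f_{ak}$. As $\varepsilon\to0$,

$$
\int d\mu=\ln\frac y\varepsilon+\frac\ell2,\qquad\int d\mu\,\frac{2u}y=\ell-\ln\varepsilon.
$$

Therefore

$$
Kf=\int_0^1du\,\frac{yf(u)/u-f(y)}{|u-y|}+\Big(\frac\ell2-\ln y\Big)f(y).
$$

With $p=Df$, the same rescaling gives

$$
DKf=\int_0^1du\,\frac{p(u)-p(y)}{|u-y|}+\Big(\frac\ell2-\ln y\Big)p(y)-\frac f2.
$$

For $f=\ell$ this reproduces $D\kappa=-\ln y$. For $f=\kappa$ the integral is $\kappa-\frac12\ln^2y$, so

$$
DK\kappa=\tfrac12\big(\kappa+\ln^2y+\ln y\ln\bar y\big).
$$

Together with Eq. (A.4), this gives $D\chi=2\mathrm{Li}_2(\bar y)-\frac12\ln^2y$. Integrating from $\chi(0)=0$ yields Eq. (4.8).

## B Color Algebra

Denote the integral term of Eq. (3.7) by $\mathcal KS$, so that $\mathcal K1=0$. Let $V[f]=\sum_{a<b}C_{ab}f_{ab}$. At every multiplicity,

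$$
\mathcal K\,V[f]=C_A\,V[Kf].\tag{B.1}
$$

To see this, write $V_{n+1}[f]=V_n[f]-\sum_a\mathbf T_a\cdot\mathbf T_k\,f_{ak}$. The first part contributes $-\frac12[J^\alpha,[J^\alpha,V_n[f]]]$ to the integrand, where $\alpha$ is an adjoint index. The commutation relations and color conservation give

$$
[J^\alpha,[J^\alpha,\mathbf T_a\cdot\mathbf T_b]]=C_A\,j_{ab}^2\,\mathbf T_a\cdot\mathbf T_b,\qquad
J^\dagger(\mathbf T_a\cdot\mathbf T_k)J=\frac{C_A}2\sum_{b\ne a}j_{ab}^2\,\mathbf T_a\cdot\mathbf T_b.
$$

In the second identity, terms with three distinct legs vanish by antisymmetry of the structure constants. The first identity supplies $-f_{ab}$ in $Kf$, and the second supplies $f_{ak}+f_{kb}$.

Iterating Eq. (3.7), the first two derivatives of $S_n$ at $t=0$ are $-V_n$ and $V_n^2-C_AV_n[\kappa]$. Since $V_3$ is a number, the third derivative for $n=3$ is

$$
S_3'''(0)=-V^3+3VU-C_A^2V[K\kappa]+\int_{|w|<1}\frac{d^2w}\pi\,\|(V_4-V_3)J\|^2.\tag{B.2}
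$$

Cross all colors to the final state and name the partons $q,g,\bar q$. Use the basis

$$
E_1=t^gt^k,\qquad E_2=t^kt^g,\qquad E_3=\mathrm{tr}(t^gt^k)\,\mathbb 1.
$$

Divided by the Born color factor, its inner products for $r=1,2$ are

$$
\langle E_r|E_r\rangle=C_F,\quad\langle E_1|E_2\rangle=-\frac1{2N_c},\quad
\langle E_r|E_3\rangle=\frac12,\quad\langle E_3|E_3\rangle=\frac{N_c}2.
$$

The current produces the state $j_{g\bar q}E_1+j_{qg}E_2$. The Fierz identity gives

$$
\begin{aligned}
(V_4-V_3)E_1&=\tfrac{N_c}2\Delta_{g\bar q}E_1+\tfrac12(\Delta_{g\bar q}-\Delta_{q\bar q})E_3,\\
(V_4-V_3)E_2&=\tfrac{N_c}2\Delta_{qg}E_2+\tfrac12(\Delta_{qg}-\Delta_{q\bar q})E_3.
\end{aligned}
$$

Taking the norm and using $j_{qg}+j_{g\bar q}=j_{q\bar q}$, we obtain

$$
\|(V_4-V_3)J\|^2=\frac{N_c^2}4\sum_{a<b}C_{ab}\,j_{ab}^2\Delta_{ab}^2
+\frac{N_c}4\big|j_{01}\Delta_{01}+j_{12}\Delta_{12}+j_{20}\Delta_{20}\big|^2.\tag{B.3}
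$$

The last square is symmetric in the three partons, so it does not matter which one is the gluon. The vector inside it equals $j_{10}(\Delta_{12}-\Delta_{01})-j_{20}(\Delta_{12}-\Delta_{02})$. From Eqs. (3.3) and (3.4),

$$
\Delta_{12}-\Delta_{01}=\ln|\bar z(1-w_2w)|^2,\qquad
\Delta_{12}-\Delta_{02}=\ln|\bar z(1-w_1w)|^2.
$$

The integral in Eq. (B.2) is therefore $\frac12N_c^2V[M]+\frac12N_c\mathcal T$. Taking the logarithm of $S_3$ and using Eq. (A.2) gives Eq. (4.7).

## C Phase-Space Integrals

Let $l(v)=\ln[v/(v-z)]$. The functions $I_0,I_1,I_2,I_3$ are the integrals of $l$, $vl$, $l/v$ and $l/\bar v$ over $z<v<\bar z$. The first two follow from the primitives

$$
v\ln v-(v-z)\ln(v-z),\qquad
\tfrac12\big[v^2\ln v-(v^2-z^2)\ln(v-z)+zv\big].
$$

Substituting $u=z/v$ and $u=y_{01}$, respectively, gives

$$
I_2=\int_\rho^1\frac{du}u\,\ell(u),\qquad
I_2+I_3=\int_{\rho^2}^1\frac{du}u\big[\ell(u)-\ln\bar z\big].
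$$

This proves Eq. (4.4). The integrals of $l(\bar v)$ against $1$, $v$, $1/v$ and $1/\bar v$ are $I_0$, $I_0-I_1$, $I_3$ and $I_2$. Inserting Eqs. (3.2) and (4.2) gives Eq. (4.3).

## D Double Logarithm at Second Order

Consider an outgoing Born parton near the boundary, with $r=2p_z/Q$. By Eq. (3.1), its weight per unit $r$ is smooth at $r=0$. It equals $H_1=z\,h(z,z)$ for parton 1 and $H_2=z\,h(z,\bar z)$ for parton 2.

Let this parton split collinearly, with the softer daughter carrying a fraction $\xi<1/2$. The daughters have

$$
r_1=\xi r+k,\qquad r_2=\bar\xi r-k.
$$

Here $k$ is the relative transverse momentum normal to the boundary, in units of $Q/2$. Integrating over the other transverse component gives the splitting measure $\frac{\alpha_s}{2\pi}P(\xi)\,d\xi\,dk/|k|$, valid for $\vartheta\equiv|k|/\xi\ll1$.

Summing over soft gluons and soft quarks, for a parent with Casimir $C$,

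$$
P(\xi)=\frac{2C}\xi+p_0+\mathcal O(\xi),\qquad
p_0=\begin{cases}-C_F&\text{quark parent},\\-2C_A+2n_fT_F&\text{gluon parent}.\end{cases}
$$

Spin correlations are $\mathcal O(\xi)$ and do not affect $p_0$.

The pair contributes $\max(0,r,r_1,r_2)$ to Eq. (2.1). It passes the cut at $\bar\tau$ when

$$
r<\min\Big(\bar\tau,\ \frac{\bar\tau-k}\xi,\ \frac{\bar\tau+k}{\bar\xi}\Big),
$$

while the virtual term requires $r<\bar\tau$. The difference, integrated over $r$, is

$$
-\frac{\max(0,k-\bar\xi\bar\tau)}\xi-\frac{\max(0,-k-\xi\bar\tau)}{\bar\xi}.
$$

Differentiating in $\bar\tau$ gives the contribution to the distribution:

$$
H_a\frac{\alpha_s}{2\pi}\int_0^{1/2}d\xi\,P(\xi)\int_{|k|\lesssim\xi}\frac{dk}{|k|}
\Big[\frac{\bar\xi}\xi\,\theta(k-\bar\xi\bar\tau)+\frac\xi{\bar\xi}\,\theta(-k-\xi\bar\tau)\Big].\tag{D.1}
$$

The second term has no soft singularity and is $\mathcal O(L)$.

In the first term, corrections to the collinear approximation and to a constant $H_a$ carry positive powers of $\vartheta$. Including them, the expansion consists of the integrals

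$$
\int d\xi\,d\vartheta\;\xi^{n-2}\vartheta^{n'-1}\,\theta(\xi\vartheta-\bar\tau),\qquad n,n'\ge0,
$$

with upper limits of order one. The terms with $n=0$ build up the eikonal contribution $c_i^X/\bar\tau$ and leave at most a single logarithm. For $n\ge1$, both integrations are logarithmic only when $(n,n')=(1,0)$. Emissions at wide angles from both outgoing partons have no angular logarithm, and emissions collinear to the beam do not reach $\mathcal H_J$. The double logarithm is therefore contained in Eq. (D.1).

Since $P\bar\xi/\xi=2C/\xi^2+(p_0-2C)/\xi+\mathcal O(1)$, it equals

$$
H_a\frac{\alpha_s}{2\pi}(p_0-2C)\int_{\bar\tau}^{1/2}\frac{d\xi}\xi\ln\frac\xi{\bar\tau}
=-\frac{\alpha_s}\pi\,\frac{2C-p_0}4\,H_aL^2+\mathcal O(L).
$$

The factor $(2C-p_0)/4$ is $\frac34C_F$ for a quark and $\frac12(2C_A-n_fT_F)$ for a gluon. From Eq. (3.2), the boundary weights are:

| | $h_q^A$ | $h_q^B$ | $h_g^A$ | $h_g^B$ |
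|---|---|---|---|---|
| $H_1$ | $2z^2\bar z$ | $1/\bar z$ | $2z^2\bar z$ | $s^2/(2\bar z)$ |
| $H_2$ | $2z^3$ | $2zP_{qg}/\bar z^2$ | $2z^2\bar z$ | $s^2/(2\bar z)$ |

Summing over the two outgoing partons gives Eq. (4.5) and completes the derivation of Eq. (4.1).
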